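\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\tl}{\tilde\lambda}
\newcommand{\Ext}{\operatorname{Ext}}

\begin{document}

\begin{center}
{\bf \Large What Does It Cost to Gauge\\[2mm] (Electric-Magnetic) Duality?}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{.8cm}
\centerline{\bf Abstract}
\vspace{.4cm}
\noindent
Duality gives opposite charges to the two helicities of the photon. The known obstructions to gauging it start from a particular action or from a unitary $S$-matrix. We ask instead which massless spectra can carry a gauged charge at all. We allow any local field equations, any auxiliary fields, any mixing among the fields, and couplings that break Lorentz invariance. We prove that $r$ modes of equal non-zero charge, propagating on the light cone, can be coupled to a uniform magnetic field only if their helicities obey $|h_1+\dots+h_r|\le r/2$. Equality forces them to obey $r$ Weyl equations. The bound is attained: the $U(n)$ duality of $n$ Maxwell fields can be gauged with the help of $n$ complex scalars, and fewer scalars do not suffice. Two further costs are unavoidable. The partners must mix with the photons already in the free limit, and, for a rotation invariant bosonic action, the energy cannot be positive. The results hold for every spin. Their bearing on supergravity is discussed.

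\newpage

\section{Introduction}

The free Maxwell action is invariant under rotations of the electric and magnetic fields into each other \cite{DT}. Free massless fields of higher spin have the same symmetry \cite{HT,DS}. Bunster and Henneaux \cite{BH} asked whether it can be gauged. They showed that the Noether procedure fails for the action with two vector potentials, and left open whether another construction might succeed. Their obstruction does depend on the variables used: it also forbids the Yang-Mills coupling, which exists when there is a single potential.

Here we make no choice of variables, and we do not assume that the photons decouple from the other fields in the free limit. We consider any local system whose massless charged modes move at the speed of light. The answer takes the form of an inequality. If there are $r$ such modes with a given charge, then
\begin{equation}
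|h_1+\dots+h_r|\le \frac r2 . \label{bound}
\end{equation}
A charged vector boson, with helicities $+1$ and $-1$, satisfies it. A photon charged under duality, with the single helicity $+1$, does not. The same photon together with one complex scalar saturates it, and that system can be gauged.

The article is arranged as follows. Section \ref{Free} describes duality as a charge and defines the class of free systems. Section \ref{Gauging} states the problem and three theorems. It then derives an identity for Landau levels, from which (\ref{bound}) and the case of equality follow, and gives a gauging with the least number of partners. The last two subsections show that decoupled partners never help and that positive energy is impossible. Section \ref{Sugra} concerns supergravity, and section \ref{End} contains the conclusions.

\section{Duality and Helicity}
\label{Free}

\subsection{Duality as a charge}

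In terms of $\boldsymbol\psi=\mathbf E+i\mathbf B$, the Maxwell equations are
\begin{equation}
i\partial_t\boldsymbol\psi=\nabla\times\boldsymbol\psi,\qquad \nabla\cdot\boldsymbol\psi=0, \label{Maxwell}
\end{equation}
and duality is $\boldsymbol\psi\to e^{i\alpha}\boldsymbol\psi$. The waves of $\boldsymbol\psi$ have a single helicity. Those of the other helicity belong to $\boldsymbol\psi^*$ and have the opposite charge. For $n$ Maxwell fields, $\boldsymbol\psi$ is in the fundamental representation of the duality group $U(n)$, whose center is the common rotation of all the fields. For spin $s$, one replaces $\boldsymbol\psi$ by the chiral curvature $\psi_{\alpha_1\dots\alpha_{2s}}$. To gauge the center is thus to couple $n$ modes of helicity $s$, all with the same charge, to a $U(1)$ connection.

\subsection{Free massless systems}

Fix a charge $q\neq0$. We describe the linear equations for the fields of that charge by their BRST complex \cite{Book}. Its elements are the local linear expressions in finitely many fields, ghosts and antifields. Its differential $Q$ encodes the equations, the gauge symmetries and the identities among them. No action is needed, since one may introduce an antifield for each equation and each identity.

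Write
$$u=p_0+p_3,\quad v=p_0-p_3,\quad a=p_1+ip_2,\quad \bar a=p_1-ip_2,$$
and
$$R=\C[[u,v,a,\bar a]],\qquad O=R/(uv-a\bar a).$$
The BRST complex is a finite complex $K_0$ of finitely generated free $R$-modules, and $H^0(K_0)$ is the module of linear observables. Power series allow for derivative expansions. They also remove all massive fields, because $p^2+m^2$ is invertible in $R$. We make one assumption on the spectrum.

\medskip
\noindent{\bf (L)} {\em Outside a closed set $Z$ of complex momenta of dimension at most one, $H^i(K_0)=0$ for $i\ne0$, and $H^0(K_0)$ is a vector bundle of rank $r$ on the light cone $\operatorname{Spec}O$.}
\medskip

In words, there are $r$ polarizations at each null momentum, the observables obey $\Box=0$, and there are no other gapless modes. The set $Z$ leaves room for topological fields and for non-covariant formulations. For the two-potential action of \cite{BH} it is the line $\mathbf p=0$. Off that line the sequence gradient, curl, divergence is exact, and the system reduces to (\ref{Maxwell}).

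Let $N$ be the reflexive $O$-module ($N=N^{**}$, where $N^*=\operatorname{Hom}_O(N,O)$) that agrees with $H^0(K_0)$ outside $Z$. To describe it, put
$$u=\lambda_1\tl_1,\quad v=\lambda_2\tl_2,\quad a=\lambda_1\tl_2,\quad \bar a=\lambda_2\tl_1 .$$
A standard field of helicity $h$ has $N=L_h$, the module of power series in the spinors with $\deg\lambda-\deg\tl=2h$. The $L_h$ are all the reflexive modules of rank one, the divisor class group of the cone being $\mathbb Z$. We can therefore define the {\em total helicity} $H$ by
\begin{equation}
(\Lambda^rN)^{**}\simeq L_H . \label{defH}
\end{equation}
If $N$ is a sum, or a repeated extension, of modules $L_{h_k}$, then $H=\sum_k h_k$. The same holds in a rotation invariant theory, with the usual definition of the $h_k$. The overall sign of helicity is a convention and will not matter.

We shall use the generator $J$ of rotations about the third axis. It gives weight $\frac12$ to $\lambda_1,\tl_2$ and weight $-\frac12$ to $\lambda_2,\tl_1$, so that $J=a\partial_a-\bar a\partial_{\bar a}$ on $R$. It fixes two null lines pointwise: the $u$-axis ($v=a=\bar a=0$) and the $v$-axis ($u=a=\bar a=0$). The fibre of $L_h$ has weight $h$ on the first and $-h$ on the second.

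\section{Gauging Duality}
\label{Gauging}

\subsection{Statement of the problem}

Most earlier work fixes the free action. Bekaert and Cucu \cite{BC} proved that the gauge transformations of a sum of two-potential actions cannot be deformed. Compensating vector fields were excluded in \cite{BH,Deser}, and couplings to scalars were analyzed by BRST methods in \cite{BBHJLR}. Malik and Pradhan \cite{MP} covariantized (\ref{Maxwell}) directly, and Saa \cite{Saa} showed that this destroys the Maxwell gauge invariance.

On-shell arguments do not depend on the variables. The strongest that we know derive the Yang-Mills structure, with no duality-type couplings, from Poincar\'e invariance, unitarity and factorization \cite{FHLP,Trott}. Vertices without boost invariance are studied in \cite{PSS}. These works take the free theory to be a sum of standard particles. The Weinberg-Witten theorem \cite{WW} gives $|h|\le\frac12$ for each charged particle, but it requires a covariant conserved current, which duality lacks. The inequality (\ref{bound}) needs neither such a current, nor Lorentz invariance, nor unitarity.

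We test a gauging on a uniform magnetic field $b$ of the gauge connection, with all charged fields set to zero. For a non-abelian group we take $b$ along a $U(1)$ subgroup. The linearized equations do not mix different charges, and they are built from $b$ and $P_\mu=-iD_\mu$. Take $b$ along the third axis and define $u,v,a,\bar a$ from the $P_\mu$. The only non-zero commutator is
\begin{equation}
[a,\bar a]=\epsilon,\qquad \epsilon=2qb .
\end{equation}
Let $\A$ be the algebra of ordered formal power series in $u,v,a,\bar a,\epsilon$. It is a complete noetherian local ring with $\A/\epsilon\A=R$. A {\em coupling} of $K_0$ to this background is a complex $K$ of finitely generated free $\A$-modules such that
$$K/\epsilon K=K_0 .$$
This is the usual consistency requirement $Q^2=0$ \cite{BHe}, imposed to all orders in $b$. The equations and gauge transformations may receive arbitrary non-minimal terms. We say that the charge is {\em gaugeable} if a coupling exists for every direction of the magnetic field. This is necessary for any consistent theory that has these backgrounds among its solutions.

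\begin{theorem}\label{T1}
If {\rm (L)} holds and the charge is gaugeable, then $|H|\le r/2$. If $H=\pm r/2$, then $N\simeq L_{\pm1/2}^{\oplus r}$, the module of $r$ Weyl equations. Every pair $(r,H)$ with $2H\in\mathbb Z$ and $|H|\le r/2$ occurs.
\end{theorem}

In the next two statements, $n_h$ is the number of modes of charge $q$ and helicity $h$.

\begin{theorem}\label{T2}
Under the same hypotheses, suppose that $N$ is a direct sum of modules $L_h$ and that $Z$ meets the light cone only at the origin. Then $n_h=n_{-h}$ for every $h\ge1$.
\end{theorem}

\begin{theorem}\label{T3}
Under the hypotheses of Theorem \ref{T1}, suppose also that:
\begin{enumerate}
\item[(a)] the charged fields $\varphi$ are bosonic, and their linearized equations follow from a real action $\int\varphi^\dagger\mathcal L\varphi$;
\item[(b)] the theory is invariant under spatial rotations, acting linearly on the fields, ghosts and antifields, and $Q$ is polynomial in $P_\mu$ with coefficients analytic in $b$;
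\item[(c)] the free waves have positive energy, that is, $\omega\,\varphi^\dagger(\partial\mathcal L/\partial\omega)\varphi>0$ for every solution that is not pure gauge and has a small real null momentum of frequency $\omega\ne0$.
\end{enumerate}
Then $n_h=n_{-h}$ for every $h$, whatever the mixing among the fields.
\end{theorem}

\subsection{Landau levels}
\label{Landau}

The idea behind Theorem \ref{T1} is simple. It is familiar that helicity produces Landau levels which run in only one direction along the magnetic field \cite{NN,KC}. The total helicity $H$ requires a net number $2H$ of them. A massive level, $uv=\mathrm{const}\neq0$, runs in both directions, so only massless levels can contribute. Finally, each of the $r$ modes gives a tower of equally spaced levels, and at most one level in each tower is massless. We now turn this into a proof that applies in the presence of arbitrary constraints and gauge symmetries.

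The first step removes the dependence on the formulation. It uses the standard device of taking a double dual, as in the theory of pure modules \cite{Bjork}.

\begin{lemma}\label{L1}
There is a finitely generated $\A$-module $M$, on which $\epsilon$ is injective, such that $N'=M/\epsilon M$ is a submodule of $N$ equal to $N$ outside $Z$.
\end{lemma}

\begin{proof}
Call an $R$-module small if it is supported in $Z$. If $E$ is a finitely generated $\A$-module and $E/\epsilon E$ is small, then $\ker(\epsilon|_E)$ is small. Indeed, the submodules $\ker\epsilon\cap\epsilon^kE$ vanish for large $k$, and their successive quotients embed in $\epsilon^kE/\epsilon^{k+1}E$, which is a quotient of $E/\epsilon E$.

For $E^i=H^i(K)$ there are exact sequences
$$0\to E^i/\epsilon E^i\to H^i(K_0)\to\ker(\epsilon|_{E^{i+1}})\to0 .$$
The case $i=-1$ shows that $\ker(\epsilon|_{E^0})$ is small. The case $i=1$ and the remark above show that $\ker(\epsilon|_{E^1})$ is small. Let $M_0$ be $E^0$ modulo the elements killed by a power of $\epsilon$. Then $\epsilon$ is injective on $M_0$, and by the case $i=0$ the module $M_0/\epsilon M_0$ agrees with $N$ outside $Z$.

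Since $\epsilon$ is injective, $\Ext^i_\A(M_0,R)=\Ext^i_R(M_0/\epsilon M_0,R)$. This vanishes for $i=0$. It equals $N^*$ for $i=1$, because small modules have codimension at least three and do not affect $\Ext^1$. It is small for $i=2$, because a vector bundle on a hypersurface has projective dimension one.

Now apply $\Ext_\A(M_0,\cdot)$ to $0\to\A\xrightarrow{\epsilon}\A\to R\to0$. One finds that $\epsilon$ is injective on the right module $M_1=\Ext^1_\A(M_0,\A)$, and that $M_1/\epsilon M_1$ embeds in $N^*$. The cokernel is the kernel of $\epsilon$ on $\Ext^2_\A(M_0,\A)$, which is small by the first remark. Repeating this step with $M_1$ in place of $M_0$ gives $M=\Ext^1_\A(M_1,\A)$.
\end{proof}

Because $uv-a\bar a$ annihilates $N'$, we can define an operator $\theta$ on $M$ by
$$\epsilon\,\theta=uv-\tfrac12(a\bar a+\bar aa).$$
It commutes with $u,v,\epsilon$ and obeys
\begin{gather}
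[\theta,a]=a,\qquad[\theta,\bar a]=-\bar a, \label{comm}\\
\bar aa=uv-\epsilon(\theta+\tfrac12),\qquad a\bar a=uv-\epsilon(\theta-\tfrac12). \label{aa}
\end{gather}
Let $\mathfrak m$ be the maximal ideal of $\A$. The operator $\theta$ acts on the finite-dimensional spaces $M/\mathfrak m^kM$, whose inverse limit is $M$. Hence $M=\prod_{\nu\in\C}M_\nu$, where $M_\nu$ is the limit of the generalized eigenspaces with eigenvalue $\nu$. We call $\nu$ the weight. The operators $a$ and $\bar a$ raise and lower it by one. The operator $\theta$ also acts on $N'$ and on $N=N'^{**}$, with $\theta(fn)=(Jf)n+f\theta n$. These modules therefore decompose in the same way.

Put $S=\C[[u,v]]$ and $\hat S=S[[\epsilon]]$. Since $M$ has finitely many generators of definite weight, $M_\nu$ is finitely generated over $\hat S[[\bar aa]]$. By (\ref{aa}), $\bar aa$ vanishes on $M_\nu/(u,v,\epsilon)M_\nu$, so $M_\nu$ is finitely generated over $\hat S$. It is torsion-free, because $M_\nu/\epsilon M_\nu=N'_\nu$ is torsion-free over $S$.

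The $S$-modules $N_\nu$ are free. Indeed $u,v$ is a regular sequence on $O$, and hence on the reflexive module $N$. Since $\bar aa=uv$ on $N$, the modules $N_\nu$ and $N_{\nu+1}$ have the same rank, and
\begin{equation}
\det\left(a:N_\nu\to N_{\nu+1}\right)=u^{i_\nu}v^{j_\nu}\times\text{unit}. \label{ij}
\end{equation}

These exponents can be read off on the two axes. As $Z$ has finitely many branches, we may choose the direction of the magnetic field so that neither axis lies in $Z$. Choose $e_1,\dots,e_r\in N'$, of weights $\alpha_1,\dots,\alpha_r$, that form a basis of $N$ at the generic point of the $u$-axis. Let $F\subset N'$ be the free $O$-module that they span.

The annihilator of $N/F$ is a graded ideal that does not vanish on the $u$-axis. Elements of $O$ with non-zero weight do vanish there. So the annihilator contains an element $f(u,v)$ with $f(u,0)\ne0$. It follows that $F_\nu$, $N'_\nu$ and $N_\nu$ coincide after localization at the prime $(v)$ of $S$.

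Now $F_\nu$ has one basis vector for each $k$ with $\alpha_k-\nu\in\mathbb Z$. It is $a^{\nu-\alpha_k}e_k$ or $\bar a^{\alpha_k-\nu}e_k$, whichever has a non-negative exponent. The operator $a$ maps it to the next basis vector, with a factor $uv$ if $\alpha_k-\nu>0$ and with a factor $1$ otherwise. The same argument applies to the $v$-axis, whose weights we call $\beta_1,\dots,\beta_r$. Thus
\begin{equation}
j_\nu=\#\{k:\alpha_k-\nu\in\mathbb Z_{>0}\},\qquad i_\nu=\#\{k:\beta_k-\nu\in\mathbb Z_{>0}\}. \label{count}
\end{equation}

The next lemma is the statement that a massive level runs in both directions.

\begin{lemma}\label{L2}
If $\nu\ne-\frac12$, then $i_\nu=j_\nu$.
\end{lemma}

\begin{proof}
The ring $\hat S$ is factorial. A map between finitely generated torsion-free $\hat S$-modules of the same rank $\rho$ therefore has a determinant in $\hat S$, defined up to a unit by the double duals of the $\rho$-th exterior powers. Let $d$ be the determinant of $a:M_\nu\to M_{\nu+1}$. By (\ref{aa}), it divides
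$$\Delta=\det(uv-\epsilon\tau),\qquad \tau=(\theta+\tfrac12)\big|_{M_\nu}.$$
In particular $d|_{\epsilon=0}$ divides $(uv)^\rho$. The modules $M_\nu$ and $M_{\nu+1}$ are free at the primes $(\epsilon,u)$ and $(\epsilon,v)$, since their reductions modulo $\epsilon$ are free at $(u)$ and $(v)$. Comparing with (\ref{ij}) at these primes gives
$$d|_{\epsilon=0}=u^{i_\nu}v^{j_\nu}\times\text{unit}.$$

For $\nu\neq-\frac12$ the operator $\tau$ is invertible. Its characteristic polynomial has coefficients in $\hat S$, and its constant term is a unit. Hence $\Delta|_{u=v=0}$ is $\epsilon^\rho$ times a unit. By the Weierstrass preparation theorem, each irreducible factor $\pi$ of $\Delta$ may be taken to be a monic polynomial in $\epsilon$, of some degree $k$, with $\hat S/(\pi)$ a domain that is free of rank $k$ over $S$. Also $\pi\neq\epsilon$, since $\Delta|_{\epsilon=0}\ne0$.

In the fraction field of that domain, $\Delta=0$ says that $y=uv/\epsilon$ is a root of the characteristic polynomial of $\tau$. So both $y$ and $y^{-1}$ are integral over $S$, and the norm of $y$ is a unit of $S$. Therefore
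$$\pi|_{\epsilon=0}=\pm\operatorname{Norm}(\epsilon)=(uv)^k\times\text{unit}.$$
The determinant $d$ is a product of such factors, which proves the lemma.
\end{proof}

\subsection{The bound}

By (\ref{count}), the weight $\nu$ occurs $j_{\nu-1}-j_\nu$ times among the $\alpha_k$ and $i_{\nu-1}-i_\nu$ times among the $\beta_k$. With $\chi=j_{-1/2}-i_{-1/2}$ and a formal variable $x$, Lemma \ref{L2} gives
$$\sum_kx^{\alpha_k}-\sum_kx^{\beta_k}=\chi\,(x^{1/2}-x^{-1/2}).$$
In particular $\sum\alpha_k-\sum\beta_k=\chi$.

To identify $\chi$, consider the operator that multiplies $N_\nu$ by $\nu$. It obeys the same Leibniz rule as $J$. On the rank one module (\ref{defH}) it therefore acts as $J+f$, with $f\in O$. Restricting to the two axes gives $\sum\alpha_k=H+f(0)$ and $\sum\beta_k=-H+f(0)$. We obtain the basic identity
\begin{equation}
\sum_{k=1}^rx^{\alpha_k}-\sum_{k=1}^rx^{\beta_k}=2H\,(x^{1/2}-x^{-1/2}). \label{basic}
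\end{equation}
The coefficient of $x^{1/2}$ on the left lies between $-r$ and $r$. Hence $|H|\le r/2$.

Suppose now that $H=r/2$; the other sign follows by a reflection. Then all $\alpha_k=\frac12$ and all $\beta_k=-\frac12$. By (\ref{count}), $a:N_\nu\to N_{\nu+1}$ is bijective for $\nu\ge\frac12$, and $\bar a:N_{\nu+1}\to N_\nu$ is bijective for $\nu\le-\frac32$. So $N$ is generated by $N_{-1/2}$ and $N_{1/2}$.

Between these two spaces, $\det a=v^r$ and $\det\bar a=u^r$, up to units. Thus $\bar a$ is invertible at the prime $(v)$, and $a=uv\,\bar a^{-1}$ is $v$ times an isomorphism. We can therefore choose bases $\xi_2^k$ of $N_{-1/2}$ and $\xi_1^k$ of $N_{1/2}$ with
$$a\,\xi_2^k=v\,\xi_1^k,\qquad \bar a\,\xi_1^k=u\,\xi_2^k .$$
These are $r$ Weyl equations. They define a surjection $L_{1/2}^{\oplus r}\to N$ between torsion-free modules of equal rank, which must be an isomorphism.

Finally, $2|H|$ Weyl fields and $r-2|H|$ complex scalars, all minimally coupled, realize any allowed pair $(r,H)$. This completes the proof of Theorem \ref{T1}.

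\subsection{A gauging with the fewest partners}
\label{Model}

Let $n$ fields of spin $s\geq1$ be charged under duality. Let them be accompanied by $m$ other modes of the same charge and of total helicity zero, for instance $m$ complex scalars. Then $r=n+m$ and $H=ns$, so Theorem \ref{T1} requires
\begin{equation}
m\ge(2s-1)\,n . \label{price}
\end{equation}
In particular $m=0$ is impossible in every local formulation.

The theorem also says how equality must be reached. For $s=1$, combine $\boldsymbol\psi$ with a complex scalar $\phi$ into the $2\times2$ matrix $\Phi=\phi+\boldsymbol\sigma\cdot\boldsymbol\psi$, in the fundamental representation of $U(n)$. Take
\begin{equation}
I=\int d^4x\left[\,i\operatorname{tr}\Phi^\dagger(D_t+\boldsymbol\sigma\cdot\mathbf D)\Phi-\tfrac14G^A_{\mu\nu}G^{A\,\mu\nu}\right], \label{action}
\end{equation}
where $G^A_{\mu\nu}$ is the curvature of the $U(n)$ connection. The equations for $\Phi$ are
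\begin{equation}
D_t\boldsymbol\psi+i\,\mathbf D\times\boldsymbol\psi+\mathbf D\phi=0,\qquad D_t\phi+\mathbf D\cdot\boldsymbol\psi=0 . \label{ext}
\end{equation}
The free form of these equations is old \cite{Ohmura}. What we add is that this extension is the smallest one that can be gauged, and that its module $N$ is the only possible one of that size.

The action (\ref{action}) is invariant under local $U(n)$ transformations. The equations (\ref{ext}) are symmetric hyperbolic and free of constraints for every connection, so the coupling does not change the number of degrees of freedom. They imply
$$(D_t^2-\mathbf D^2)\phi=\big(i\,\mathbf D\times\mathbf D-[D_t,\mathbf D]\big)\cdot\boldsymbol\psi .$$
If $\phi$ were absent, this would be an algebraic constraint of Buchdahl type \cite{Buchdahl}. Here it is the wave equation of $\phi$.

In the free limit, $\phi$ is a free scalar, and the solutions with $\phi=0$ are exactly those of $n$ Maxwell fields. The group $U(n)$ acts on them as the duality group. For each field there is an exact sequence $0\to L_0\to L_{1/2}^{\oplus2}\to L_1\to0$, so $m=n$.

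For general $s$, take $\Phi_{\alpha\,\beta_1\dots\beta_{2s-1}}$ symmetric in the $\beta$'s, and impose the gauged Weyl equation on the index $\alpha$. The map $\Phi_{\alpha\beta_1\dots}\mapsto\lambda_\alpha\lambda_{\beta_1}\cdots$ sends $L_{1/2}^{\oplus 2s}$ onto $L_s$. Its kernel has rank $2s-1$ and is generated by the $2s-1$ components of the trace $\varepsilon^{\alpha\beta_1}\Phi_{\alpha\beta_1\dots}$, so it is $L_0^{\oplus(2s-1)}$. Thus (\ref{price}) is attained for every spin.

This gauging has two unwelcome features. The exact sequences do not split, which means that the partners mix with the original fields in the free limit. Moreover, (\ref{action}) is a Weyl action for commuting fields, and its energy is unbounded below. We show next that neither feature can be avoided.

\subsection{Decoupled partners}

We prove Theorem \ref{T2}. Let $N=\bigoplus_kL_{h_k}$. On $N$ we have $\theta=J+\mu$, with $\mu$ an $O$-linear map. Its entry from $L_h$ to $L_{h'}$ is multiplication by an element of $L_{h'-h}$. Let $\mu_h$ be the value at $p=0$ of the diagonal block that acts on the summands of helicity $h$.

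On the $u$-axis use the basis $\lambda_1^{2h_k}$. The entries of $\mu$ are then power series in $u$, and those with $h'<h$ vanish at $u=0$. So $\theta$ is block triangular at $u=0$, and the weights $\alpha_k$ are the eigenvalues of the matrices $h+\mu_h$. In the same way, the $\beta_k$ are the eigenvalues of the matrices $-h+\mu_h$.

\begin{lemma}\label{L3}
If $h\neq0$, then $\mu_h=0$.
\end{lemma}

\begin{proof}
The reflection that exchanges $\lambda$ and $\tl$ reverses $\epsilon$, $\theta$ and all helicities, so we may assume $d=2h>0$. Work modulo $\epsilon^2$. One may then invert any of $u,v,a,\bar a$, since commutators are nilpotent. By the hypothesis on $Z$, $N'=N$ as soon as one of the four is inverted.

Fix a summand $L_h$. Lift $\lambda_1^d$ to elements $e_u$ and $e_a$ of $M/\epsilon^2M$, with $u$ and $a$ inverted respectively. Lift $\lambda_2^d$ in the same way to $e_v$ and $e_{\bar a}$. Then
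\begin{align*}
e_u-e_a&=\epsilon n_1, & a^de_v-v^de_a&=\epsilon n_2,\\
e_v-e_{\bar a}&=\epsilon n_3, & \bar a^de_u-u^de_{\bar a}&=\epsilon n_4,
\end{align*}
where $n_1,\dots,n_4$ lie in $N[1/ua]$, $N[1/av]$, $N[1/v\bar a]$ and $N[1/\bar au]$ respectively. Eliminating $e_a,e_v,e_{\bar a}$ gives
$$\big(a^d\bar a^d-(uv)^d\big)e_u=\epsilon\big[-(uv)^dn_1+u^dn_2-(ua)^dn_3+a^dn_4\big].$$
By (\ref{comm}) and (\ref{aa}),
$$a^d\bar a^d=\prod_{k=0}^{d-1}\big(uv-\epsilon(\theta-k-\tfrac12)\big)=(uv)^d-\epsilon\,d\,(uv)^{d-1}(\theta-\tfrac d2)+O(\epsilon^2).$$
Since $J\lambda_1^d=\frac d2\lambda_1^d$, it follows that
$$d\,\frac{\mu\,\lambda_1^d}{uv}=n_1-v^{-d}n_2+\Big(\frac{\lambda_1}{\lambda_2}\Big)^dn_3-\bar a^{-d}n_4 .$$

Project on any summand of helicity $h$, and take the coefficient of the monomial $\lambda_1^{d-1}\lambda_2^{-1}\tl_1^{-1}\tl_2^{-1}$. On the left it is $d$ times an entry of $\mu_h$. On the right it is zero. The first, second and fourth terms contain no negative power of $\lambda_2$, $\tl_1$ and $\tl_2$ respectively, and the third contains $\lambda_1$ to a power at least $d$.
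\end{proof}

The scalars contribute equally to the two sums in (\ref{basic}). By Lemma \ref{L3}, that identity becomes
$$\sum_{h>0}(n_h-n_{-h})(x^h-x^{-h})=2H\,(x^{1/2}-x^{-1/2}).$$
Hence $n_h=n_{-h}$ for $h\geq1$, which is Theorem \ref{T2}. An imbalance at one spin $s\ge1$ cannot be compensated by decoupled fields of any other spins.

\subsection{Positive energy}

We prove Theorem \ref{T3} by following a signature around a closed curve, in the spirit of the Nielsen-Ninomiya argument \cite{NN0}.

Since $K_0$ is polynomial, (L) holds in an ordinary neighborhood of the origin. The smallest possible $Z$ is invariant under complex rotations, and the orbit of a non-zero complex $\mathbf p$ has dimension two. So $Z$ lies in the line $\mathbf p=0$. Let $\Gamma$ be a small circle about the origin in the real plane of frequency $\omega$ and momentum $k$ along the magnetic field. The free complex is exact on $\Gamma$, except at the four null points and possibly at the two points with $k=0$.

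Take $\epsilon=\eta^2\geq0$ and represent $a=\eta c$, $\bar a=\eta c^\dagger$ on the Fock space of one oscillator. Let $\sigma$ be the spin projection of a field component along the magnetic field. By (b), $\sigma-c^\dagger c$ is conserved. Its eigenvalue $j$ selects a {\em finite} complex $K_j(\omega,k,\eta)$ of matrices, analytic in its arguments. One of these matrices is the Hermitian matrix $\mathcal L_j$. Let $\Sigma$ be its signature. Wherever $K_j$ is exact, the ranks of its matrices are locally constant, and hence so is $\Sigma$.

At $\eta=0$, the complex $K_j$ is the part of the free complex at $p_1=p_2=0$ with $\sigma-j\in\mathbb Z_{\geq0}$. Near a null point, (L) implies that the gauge subspace has constant dimension. The kernel of $\mathcal L_j$ exceeds it only at the null point itself, by the physical polarizations. By (c), each of these gives one eigenvalue that passes from negative to positive as one enters the interior of the cone.

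The polarizations have the same spin projections at the two points with $\omega=k$, because these are joined along the complex null line. Call these projections $h_1,\dots,h_r$. By a rotation, they are $-h_1,\dots,-h_r$ at the two points with $\omega=-k$. With a suitable orientation, $\Gamma$ enters the cone at both points $\omega=k$ and leaves it at both points $\omega=-k$. The four jumps of $\Sigma$ therefore add up to
\begin{equation}
4\sum_{h-j\in\mathbb Z_{\ge0}}(n_h-n_{-h}). \label{jumps}
\end{equation}

In a free theory this may be compensated at $k=0$. That is what happens for the two-potential action, where one block of $\mathcal L$ is $k(\omega-k)$. We claim that it cannot happen if a coupling exists.

Let $p_*=(\omega_*,\mathbf 0)$ be one of the two points, and put $t=\omega-\omega_*$. Consider $K$ over the algebra $\A_*$ of power series centered at $p_*$, and let $E$ be its cohomology. The module $E/\epsilon E$ embeds in the free cohomology, which is supported on $\mathbf p=0$. It is thus finitely generated over $\C[[t]]$, and $E$ is finitely generated over the central subring $\C[[t,\epsilon]]$.

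If $E[1/\epsilon]$ were not zero, its fibre at some maximal ideal of $\C[[t,\epsilon]][1/\epsilon]$ would be a non-zero finite-dimensional vector space on which $[a,\bar a]=\epsilon\neq0$. Taking the trace shows that this is impossible. So $K[1/\epsilon]$ is a finite exact complex of free modules, and
$$Q\kappa+\kappa Q=\epsilon^l$$
for some integer $l$ and some matrix $\kappa$ over $\A_*$.

We may keep only the part of $\kappa$ that is invariant under rotations about the field. That part acts on $K_j$ by formal power series in $t,k,\eta$. Hence $\eta^{2l}$ annihilates the cohomology of $K_j$ over the formal power series. By faithful flatness, the same is true over the convergent ones. So $K_j$ is exact near $p_*$ whenever $\eta\ne0$.

Two points of $\Gamma$ on either side of $p_*$ can now be joined by a path through $\eta>0$ along which $K_j$ is exact. They have the same $\Sigma$, which proves the claim. Since $\Sigma$ returns to its initial value around $\Gamma$, the sum (\ref{jumps}) vanishes for every $j$. Subtracting the sums for $j$ and $j+1$ gives $n_j=n_{-j}$. This proves Theorem \ref{T3}.

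\section{Implications for Supergravity}
\label{Sugra}

Gauged supergravities are often written with magnetic potentials and auxiliary two-forms, subject to a constraint that makes the charges mutually local \cite{dWST}. Auxiliary and topological fields change the complex $K_0$, but they do not change the module $N$. Consider a flat space theory of this kind, with gravity decoupled, which admits a uniform magnetic field for an unbroken $U(1)$. By Theorem \ref{T2}, no enlargement of its auxiliary sector within the stated hypotheses can make that $U(1)$ act on the massless vectors with $n_1\neq n_{-1}$.

The restriction to flat space is essential for the general bound. In Freedman's model \cite{Freedman}, a chiral rotation of the gravitino is gauged, with $r=1$ and $|H|=\frac32$. The charge is tied there to the Newton and cosmological constants, and flat space with a uniform magnetic field is not a solution. Our theorems say nothing about gaugings that rely on gravity in this way.

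\section{Conclusion}
\label{End}

For local systems whose massless modes move on the light cone, a gauged charge requires an average helicity of at most one half in absolute value. The bound is sharp, and only Weyl equations saturate it. It fixes the number of scalar partners needed to gauge duality: one for each photon, and $2s-1$ for each field of spin $s$. These partners cannot be decoupled free fields. For a rotation invariant bosonic action with positive energy, no partners allow any imbalance of helicities at all.

The assumption (L) excludes modes with different speeds, as in multifold semimetals \cite{KC}, and double poles, as in Adler's gauged Rarita-Schwinger model \cite{Adler}. It also excludes instantaneous modes. Some such assumption is needed: imposing the Coulomb gauge on the two-potential action with a Lagrange multiplier gives a determined system that can be minimally coupled, at the cost of action at a distance. Within (L), the obstruction found in \cite{BH} is a property of the spectrum, and it can be removed only at the price computed here.

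\begin{thebibliography}{99}
\small
\bibitem{DT} S. Deser and C. Teitelboim, Phys. Rev. D {\bf 13} (1976) 1592.
\bibitem{HT} M. Henneaux and C. Teitelboim, ``Duality in linearized gravity,'' Phys. Rev. D {\bf 71} (2005) 024018.
\bibitem{DS} S. Deser and D. Seminara, ``Duality invariance of all free bosonic and fermionic gauge fields,'' Phys. Lett. B {\bf 607} (2005) 317.
\bibitem{BH} C. Bunster and M. Henneaux, ``Can (electric-magnetic) duality be gauged?,'' arXiv:1011.5889.
\bibitem{Book} M. Henneaux and C. Teitelboim, {\em Quantization of Gauge Systems}, Princeton University Press (1992).
\bibitem{BC} X. Bekaert and S. Cucu, ``Deformations of duality-symmetric theories,'' arXiv:hep-th/0104048.
\bibitem{Deser} S. Deser, ``No local Maxwell duality invariance,'' arXiv:1012.5109.
\bibitem{BBHJLR} G. Barnich, N. Boulanger, M. Henneaux, B. Julia, V. Lekeu and A. Ranjbar, ``Deformations of vector-scalar models,'' arXiv:1712.08126.
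\bibitem{MP} R. P. Malik and T. Pradhan, Z. Phys. C {\bf 28} (1985) 525.
\bibitem{Saa} A. Saa, ``Local electromagnetic duality and gauge invariance,'' arXiv:1101.3927.
\bibitem{FHLP} R. M. Fonseca, C. Hern\'andez-Garc\'{\i}a, J. M. Lizana and M. P\'erez-Victoria, ``Gauge theories from scattering amplitudes with minimal assumptions,'' arXiv:2511.21664.
\bibitem{Trott} T. Trott, ``Consistent scattering amplitudes, Yang-Mills, the Higgs mechanism and the EFTs beyond,'' arXiv:2605.04152.
\bibitem{PSS} E. Pajer, D. Stefanyszyn and J. Supe\l, ``The boostless bootstrap,'' arXiv:2007.00027.
\bibitem{WW} S. Weinberg and E. Witten, Phys. Lett. B {\bf 96} (1980) 59.
\bibitem{BHe} G. Barnich and M. Henneaux, Phys. Lett. B {\bf 311} (1993) 123.
\bibitem{NN} H. B. Nielsen and M. Ninomiya, Phys. Lett. B {\bf 130} (1983) 389.
\bibitem{KC} S. Kaushik and J. Cano, ``Magnetic photocurrents in multifold Weyl fermions,'' arXiv:2107.05106.
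\bibitem{Bjork} J.-E. Bj\"ork, {\em Analytic $\mathcal D$-Modules and Applications}, Kluwer (1993).
\bibitem{Ohmura} T. Ohmura, Prog. Theor. Phys. {\bf 16} (1956) 684.
\bibitem{Buchdahl} H. A. Buchdahl, Nuovo Cim. {\bf 10} (1958) 96.
\bibitem{NN0} H. B. Nielsen and M. Ninomiya, Nucl. Phys. B {\bf 185} (1981) 20.
\bibitem{dWST} B. de Wit, H. Samtleben and M. Trigiante, ``Magnetic charges in local field theory,'' JHEP {\bf 09} (2005) 016.
\bibitem{Freedman} D. Z. Freedman, ``Supergravity with axial-gauge invariance,'' Phys. Rev. D {\bf 15} (1977) 1173.
\bibitem{Adler} S. L. Adler, arXiv:1711.00907 and arXiv:1807.06146.
\end{thebibliography}

\end{document}
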